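# COUNTING WALKS AND SEPARATION IN DIRECTED ACYCLIC GRAPHS

Claude

*Autonomous unpublished manuscript*

Marchetti and Wermuth showed that a directed acyclic graph implies a conditional independence exactly when a certain binary matrix vanishes, and that the resulting path criterion agrees with d-separation and with separation in a moral graph. We give a short self-contained proof. In a Gaussian system with one free parameter, each conditional covariance is a power series whose coefficients count connecting walks. A single such walk therefore forces a dependence, and the criteria can be linked by one cycle of implications.

**1. Introduction.** Let the variables $Y_1,\dots,Y_d$ be attached to the nodes $V=\{1,\dots,d\}$ of a directed acyclic graph, the *parent graph* $G^V_{\rm par}$. The nodes are numbered so that $j>i$ for every arrow $i\leftarrow j$, and the nodes sending an arrow to $i$ form its set of *parents*, $\mathrm{par}_i$. We study densities, with respect to a product of $\sigma$-finite measures, that are products of conditional densities,

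$$(1.1)\qquad f_V(y)=\prod_{i=1}^d f_{i|\mathrm{par}_i}(y_i\,|\,y_{\mathrm{par}_i}).$$

They need not be positive. Throughout, $V$ is the disjoint union of $M,\alpha,\beta,C$, with $\alpha$ and $\beta$ nonempty. The graph *implies* $\alpha\perp\!\!\!\perp\beta\,|\,C$ if $Y_\alpha$ and $Y_\beta$ are independent given $Y_C$ under every density (1.1).

One obstacle to reading such statements from the graph is that dependences may cancel. Take, for example,

$$Y_1=Y_2+Y_3+\varepsilon_1,\qquad Y_2=Y_3+\varepsilon_2,\qquad Y_3=\varepsilon_3,$$

with independent Gaussian residuals of variances $1/t,1,1$. Then

$$\mathrm{cov}(Y_2,Y_3\,|\,Y_1)=\frac{1-t}{1+5t},$$

which vanishes at $t=1$ although an arrow joins nodes 2 and 3. But in the expansion $1-6t+30t^2-\cdots$ no cancellation occurs within a coefficient: the numbers $1,6,30,\dots$ count walks in the graph.

The classical criteria for implied independence are d-separation (Geiger, Verma and Pearl [6]) and separation in a moral graph (Lauritzen et al. [8]). Marchetti and Wermuth [10] added a matrix criterion and its interpretation by active paths in a partial ancestor graph, and proved all of these equivalent. Their proof uses the calculus of partial inversion and partial closure [15], rules for combining independencies, an earlier result on nonvanishing regression coefficients, and a separate translation of each path criterion into a matrix.

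Other known proofs that connection forces dependence control cancellation through disjoint paths. Geiger and Pearl [5] extract a singly connected subgraph by two disjointness arguments, construct a Gaussian distribution on it and evaluate a determinant. A further argument with polynomials, as in Meek [11], restores the deleted arrows. Sullivant, Talaska and Draisma [14] expand minors over systems of disjoint paths and apply the max-flow–min-cut theorem; see also [4].

Our proof rests on two observations. First, (a) the example is typical: with all regression coefficients equal to one, a geometric series shows that any connecting walk forces a dependence, however often it meets itself. Second, (b) the three induced matrices in [10] record the same kind of walk, so that one argument covers them all.

Several ingredients are known. Separation by walks is due to Shachter [12], Studený [13] and Koster [7]. The splitting of such walks at their collision nodes appears in the relational calculus of Chancelier, De Lara and Heymann [2] and in the matrix algebra of Zhao [17], who also relates it to Gaussian systems. Expansions of covariances go back to Wright [16]; for walk sums in undirected graphs see [9]. Propositions 3 and 4 are classical and are proved here in full. To our knowledge, the use of a single variance to sort the walks by sign, which gives (a), is new.

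Section 2 proves (a) and Section 3 proves (b). Section 4 completes the equivalence, stated as Proposition 5. The Appendix contains consequences that are not needed for the proof.

**2. Open walks and induced dependences.** We begin with the walks that are to be counted.

2.1. *Walks in directed acyclic graphs.* An $ij$-*walk* is a sequence of nodes from $i$ to $j$ in which consecutive nodes are joined by an edge, in either direction. A single node counts as a walk. A *path* is a walk without repeated nodes. An inner node $v$ is a *collision*, *source* or *transition node* according as the walk has there the form

$$\to v\leftarrow,\qquad\quad \leftarrow v\to,\qquad\quad \to v\to\ \text{ or }\ \leftarrow v\leftarrow .$$

These terms refer to one occurrence of $v$ on the walk. A walk whose inner nodes are all transition nodes is *direction-preserving*; by acyclicity it is a path. If its arrows lead from $j$ to $i\neq j$, then $j$ is an *ancestor* of $i$ and $i$ a *descendant* of $j$. A walk is *between $\alpha$ and $\beta$* if it has one endpoint in each set.

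DEFINITION 2.1. For $b\subseteq V$, a walk in the parent graph is $b$-*open* if its collision nodes are in $b$ and its other inner nodes are outside $b$.

LEMMA 1. *Let $C\subseteq b\subseteq V\setminus M$. There is a $b$-open walk between $\alpha$ and $\beta$ if and only if there is a $C$-open one.*

PROOF. Given a walk of either kind, take a shortest section of it that joins $\alpha$ to $\beta$. Its inner nodes lie outside $\alpha\cup\beta$, and there $b$ and $C$ agree. □

2.2. *Recursive regressions with one free variance.* Let $E_{ij}=1$ if $i\leftarrow j$ is in the parent graph and $E_{ij}=0$ otherwise. Put $g=V\setminus C$. For $t>0$, consider the system

$$(2.1)\qquad Y=EY+\varepsilon,\qquad \mathrm{var}(\varepsilon_k)=\begin{cases}1,&k\in g,\\ 1/t,&k\in C,\end{cases}$$

with independent centred Gaussian residuals. Its distribution is nondegenerate and has a density (1.1). Every arrow carries a nonzero regression coefficient.

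PROPOSITION 1. *For $i,j\in g$, let $w_n(i,j)$ be the number of $C$-open $ij$-walks with $n$ collision nodes. In the system (2.1), for all sufficiently small $t>0$,*

$$(2.2)\qquad \mathrm{cov}(Y_i,Y_j\,|\,Y_C)=\sum_{n\ge0}(-t)^n\,w_n(i,j).$$

*If there is a $C$-open $ij$-walk, this covariance is therefore nonzero for all sufficiently small $t>0$.*

The proof uses the finite sum $U=(I-E_{gg})^{-1}=I+E_{gg}+E_{gg}^2+\cdots$, which counts direction-preserving paths within $g$, and the two matrices in the following scheme:

$$\begin{array}{lcc}
\text{Matrix} & T=UU^{\rm T} & R=E_{Cg}^{\rm T}E_{Cg}\\[2pt]
\text{Entry }kl\text{ counts}\quad & k\leftarrow\cdots\leftarrow s\to\cdots\to l\ \text{ within } g\quad & k\to c\leftarrow l,\ \ c\in C.
\end{array}$$

Here $s$ may equal $k$ or $l$, so $T$ counts all walks within $g$ that have no collision node.

PROOF OF PROPOSITION 1. The concentration matrix of $Y$ is $(I-E)^{\rm T}\mathrm{cov}(\varepsilon)^{-1}(I-E)$. Its $gg$-block is $T^{-1}+tR$, and the inverse of this block is the conditional covariance matrix of $Y_g$ given $Y_C$. For small $t$,

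$$(T^{-1}+tR)^{-1}=(I+tTR)^{-1}T=\sum_{n\ge0}(-t)^n(TR)^nT.$$

Deleting the $n$ collision nodes of a $C$-open $ij$-walk leaves $n+1$ walks within $g$ without collision nodes. Conversely, $n+1$ such walks, linked by $n$ pieces $k\to c\leftarrow l$ with $c\in C$, form a $C$-open walk with $n$ collision nodes. Hence the $ij$-entry of $(TR)^nT$ is $w_n(i,j)$. The last assertion follows because the first nonzero term of (2.2) dominates as $t\to0$. □

**3. A walk-based interpretation of the matrix criterion.** We recall the objects used in [10]. Let $a\subseteq V$ and $b=V\setminus a$. The *partial ancestor graph* $G^{V.a}_{\rm anc}$ has an arrow $i\leftarrow j$, for $i\ne j$, whenever the parent graph has a direction-preserving path from $j$ to $i$ with all inner nodes in $a$. Its *edge matrix* $\mathcal B$ has $\mathcal B_{ij}=1$ if $i\leftarrow j$ or $i=j$, and zeros elsewhere.

DEFINITION 3.1. A walk in $G^{V.a}_{\rm anc}$ is *active* if each of its inner nodes is a source node in $a$ or a collision node in $b$.

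For paths, this combines Definitions 3.1 and 3.2 of [10].

Let $\mathrm{In}[\cdot]$ replace all nonzero entries of a matrix by ones. For a nonnegative square matrix $F$ of order at most $d$ with positive diagonal, let $F^-=\mathrm{In}[F^d]$ denote its transitive closure. Written out in blocks, the auxiliary matrix $\mathcal H$ of [10] is

$$(3.1)\qquad \mathcal H_{bb}=(I+\mathcal B_{ba}\mathcal B_{ba}^{\rm T})^-,\quad \mathcal H_{ab}=\mathrm{In}[\mathcal B_{ba}^{\rm T}\mathcal H_{bb}],\quad \mathcal H_{aa}=\mathrm{In}[I+\mathcal B_{ba}^{\rm T}\mathcal H_{bb}\mathcal B_{ba}].$$

The *induced edge matrices* of [10], equation (2.8), are the blocks of the symmetric matrix

$$(3.2)\qquad \mathcal N=\begin{pmatrix}\mathcal S_{aa|b}&\mathcal P_{a|b}\\ \cdot&\mathcal S^{bb.a}\end{pmatrix}=\mathrm{In}\left[\begin{pmatrix}\mathcal B_{aa}\mathcal H_{aa}\mathcal B_{aa}^{\rm T}&\mathcal B_{ab}+\mathcal B_{aa}\mathcal H_{ab}\mathcal B_{bb}\\ \cdot&\mathcal B_{bb}^{\rm T}\mathcal H_{bb}\mathcal B_{bb}\end{pmatrix}\right].$$

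We take (3.2) as their definition. Their meaning for Gaussian parameters is derived in Appendix A.1.

Call an arrow of $G^{V.a}_{\rm anc}$ *crossing* if it points from $a$ to $b$. These arrows are recorded in $\mathcal B_{ba}$, and a walk made of them alternates between $a$ and $b$. Thus (3.1) says that $\mathcal H_{kl}=1$ exactly when there is a $kl$-walk, possibly a single node, all of whose arrows are crossing.

PROPOSITION 2. *For any two distinct nodes $i$ and $j$, the following are equivalent:*

(i) $\mathcal N_{ij}=1$;

(ii) *there is an active $ij$-path in $G^{V.a}_{\rm anc}$;*

(iii) *there is a $b$-open $ij$-walk in $G^V_{\rm par}$.*

PROOF. We show that each assertion means that there is an active $ij$-walk. A walk is active exactly when its arrows point away from its inner nodes in $a$ and towards its inner nodes in $b$.

For (i), crossing arrows always meet this requirement, and no other arrow can join two inner nodes. A noncrossing arrow between an endpoint $v$ and an inner node $k$ meets it exactly when it is $v\leftarrow k$ within $a$ or $v\to k$ within $b$. So, apart from single arrows from $b$ to $a$, the active walks are the walks of crossing arrows, optionally extended at each end by one arrow of these two kinds. In (3.2), $\mathcal B_{ab}$ records the single arrows, $\mathcal H$ the crossing part, and the outer factors the extensions. The diagonal ones of $\mathcal B$ allow an extension to be absent.

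For (ii), if a node occurs twice on an active $ij$-walk, cut out the section between the two occurrences. The remaining arrows still meet the requirement. Hence a shortest active $ij$-walk is a path.

For (iii), replace each arrow of an active walk by a path of the parent graph that defines it. This adds only transition nodes in $a$ and so gives a $b$-open walk. Conversely, the transition nodes of a $b$-open walk lie in $a$. Each maximal direction-preserving section can therefore be replaced by an arrow of $G^{V.a}_{\rm anc}$, and the result is active. □

**4. Equivalence of the separation criteria.** A path in the parent graph is *d-connecting relative to* $C$ if each of its collision nodes lies in $C$ or is an ancestor of a node in $C$, while none of its other inner nodes lies in $C$. The absence of such a path between $\alpha$ and $\beta$ is called *d-separation* [6].

Let $Q$ consist of $\alpha\cup\beta\cup C$ and all ancestors of these nodes. For $k\in Q$, call $\{k\}\cup\mathrm{par}_k$ the *family* of $k$. The *moral graph* of $\alpha,\beta,C$ is the undirected graph on $Q$ that joins two nodes when they belong to a common family [8]. An $M$-*line path* is one with all inner nodes in $M$. Every path between $\alpha$ and $\beta$ that avoids $C$ has an $M$-line section between these sets. So $C$ separates $\alpha$ from $\beta$ in the moral graph exactly when no $M$-line path joins them.

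PROPOSITION 3 (Lauritzen, Dawid, Larsen and Leimer [8]). *If the moral graph has no $M$-line path between $\alpha$ and $\beta$, then $\alpha\perp\!\!\!\perp\beta\,|\,C$ under every density (1.1).*

PROOF. Integrate out the variables outside $Q$ in increasing order. No such variable is a parent of a node in $Q$, so each appears only in its own factor when its turn comes. This leaves $f_Q=\prod_{k\in Q}f_{k|\mathrm{par}_k}$.

Let $L$ be the set of nodes reached from $\alpha$ by paths of the moral graph that avoid $C$, and let $L'=Q\setminus(L\cup C)$. Then $\alpha\subseteq L$, $\beta\subseteq L'$, and no family meets both $L$ and $L'$. Hence $f_Q=\varphi(y_L,y_C)\,\psi(y_{L'},y_C)$, which gives $L\perp\!\!\!\perp L'\,|\,C$. □

The next proof carries out the rerouting of [8] in the pruned graph of Darwiche ([3], Chapter 4). Choosing a path with fewest collision nodes is a device used in [5].

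PROPOSITION 4 (Lauritzen, Dawid, Larsen and Leimer [8]). *If the moral graph has an $M$-line path between $\alpha$ and $\beta$, then the parent graph has a path between $\alpha$ and $\beta$ that is d-connecting relative to $C$.*

PROOF. Let $D$ be the graph on $Q$ formed by the arrows of the parent graph within $Q$ that do not start in $C$. A node outside $C$ in the family of $k$ equals $k$ or is joined to $k$ in $D$. So the given path yields a walk, and hence a path, between $\alpha$ and $\beta$ in $D$.

Choose such a path $\pi$ with fewest collision nodes. Its source and transition nodes emit arrows of $D$ and so lie outside $C$. Suppose that a collision node $h$ is neither in $C$ nor an ancestor of a node in $C$. As $h\in Q$, a direction-preserving path $\rho$, possibly a single node, leads from $h$ to $\alpha\cup\beta$; by symmetry, let it end in $\alpha$. Its nodes are in $Q\setminus C$, so it lies in $D$.

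Let $x$ be the last node of $\rho$ that belongs to the section of $\pi$ from $h$ to its endpoint in $\beta$. Follow $\rho$ backwards from its end to $x$, and then follow $\pi$ to that endpoint. This is a path in $D$ between $\alpha$ and $\beta$. Its collision nodes are those of $\pi$ strictly beyond $x$, and $h$ is not among them. This contradicts the choice of $\pi$, so $\pi$ is d-connecting. □

We can now prove the theorem of Marchetti and Wermuth, for every set $a$ that contains $M$ and avoids $C$.

PROPOSITION 5. *Let $M\subseteq a\subseteq V\setminus C$. Then these six conditions are equivalent:*

(i) *the submatrix $\mathcal N_{\alpha\beta}$ of (3.2) is not zero;*

(ii) *$G^{V.a}_{\rm anc}$ has an active path between $\alpha$ and $\beta$;*

(iii) *$G^V_{\rm par}$ has a d-connecting path relative to $C$ between $\alpha$ and $\beta$;*

(iv) *the moral graph of $\alpha,\beta,C$ has an $M$-line path between $\alpha$ and $\beta$;*

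(v) *$\alpha\perp\!\!\!\perp\beta\,|\,C$ fails for some density (1.1);*

(vi) *$\alpha\perp\!\!\!\perp\beta\,|\,C$ fails in the Gaussian system (2.1) for all sufficiently small $t>0$.*

PROOF. By Proposition 2 and Lemma 1, both (i) and (ii) are equivalent to

$$(*)\qquad\text{there is a $C$-open walk between $\alpha$ and $\beta$.}$$

Proposition 1 gives $(*)\Rightarrow$ (vi), and (vi) $\Rightarrow$ (v) is immediate. Propositions 3 and 4 give (v) $\Rightarrow$ (iv) $\Rightarrow$ (iii). Finally, take a d-connecting path. At each collision node $h$ outside $C$, insert the excursion

$$h\to\cdots\to c\leftarrow\cdots\leftarrow h$$

along a shortest direction-preserving path from $h$ to $C$ and back. The result is a $C$-open walk, so (iii) $\Rightarrow(*)$. □

For $a=M\cup\alpha$, $a=V\setminus C$ and $a=M$, the matrix $\mathcal N_{\alpha\beta}$ is, respectively,

$$\mathcal P_{\alpha|\beta.C},\qquad \mathcal S_{\alpha\beta|C},\qquad \mathcal S^{\alpha\beta.M}.$$

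Thus we obtain the matrix criterion of [10], Proposition 1(i), together with Propositions 3, 4 and 5 of that paper. Its Proposition 2 is the case $i\in a$, $j\in b$ of ours. At no point is an open walk of the parent graph shortened to a d-connecting path, and the excursions in the last step need not be disjoint from each other or from the path.

The equivalence of (i) to (iv) can also be had without Propositions 1 and 3, since $(*)\Rightarrow$ (iv) is direct. From any node of a $C$-open walk between $\alpha$ and $\beta$, the arrows of the walk lead to an endpoint or to a collision node, so the walk lies in $Q$. Deleting its collision nodes leaves a sequence outside $C$ in which consecutive nodes share a family.

## APPENDIX: STRUCTURAL ZEROS AND GENERATED DISTRIBUTIONS

**A.1. Structural zeros.** Let $Y$ be Gaussian with positive definite covariance matrix $\Sigma$, and let $V$ be split into $a$ and $b$. Consider the conditional covariance matrix $\Sigma_{aa|b}$, the regression coefficient matrix $\Pi_{a|b}=\Sigma_{ab}\Sigma_{bb}^{-1}$ and the marginal concentration matrix $\Sigma^{bb.a}=\Sigma_{bb}^{-1}$. By standard Gaussian theory, an entry of any of them with indices $i\ne j$ vanishes exactly when $i\perp\!\!\!\perp j\,|\,b\setminus\{i,j\}$.

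Apply Proposition 5 with $\alpha=\{i\}$, $\beta=\{j\}$ and $C=b\setminus\{i,j\}$. If $\mathcal N_{ij}=0$, the entry vanishes for every Gaussian density (1.1). If $\mathcal N_{ij}=1$, it is nonzero for one in which all arrows have nonzero coefficients. So the zeros of (3.2) are exactly the structural zeros of these three matrices, which recovers the result of Wermuth, Wiedenbeck and Cox [15].

The remaining parts of Proposition 1 in [10] follow by renaming the sets. With $a=M\cup\alpha$ and $b=\beta\cup C$, the graph implies $\alpha\perp\!\!\!\perp M\,|\,b$ exactly when $\mathcal S_{\alpha M|b}=0$, and it implies $\beta\perp\!\!\!\perp C$ exactly when $\mathcal S^{\beta C.a}=0$. The second statement is printed there with $a$ as a conditioning set. It must be read as marginalizing over $a$, as the three-node graph $\beta\leftarrow\alpha\to C$ shows.

**A.2. Distributions without additional independencies.** In [10], a density is said to be *generated over* the parent graph if it has the form (1.1) and satisfies only the independencies that the graph implies. By Proposition 5, each such density satisfies $\alpha\perp\!\!\!\perp\beta\,|\,C$ if and only if $\mathcal N_{\alpha\beta}=0$.

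Such densities exist, by the usual polynomial argument [11]; see [1] for related results under equality constraints on the parameters. Keep $Y=EY+\varepsilon$, but let $\mathrm{var}(\varepsilon_k)=1/\lambda_k$ for arbitrary $\lambda_k>0$. Each $\mathrm{cov}(Y_i,Y_j\,|\,Y_C)$ is a rational function of $\lambda$. By Proposition 1, it is not identically zero when a $C$-open $ij$-walk exists. There are finitely many triples $(i,j,C)$, so for almost every $\lambda$ none of these covariances vanishes, and the distribution is generated over the parent graph.
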